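\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=3cm,right=2.8cm,top=3.1cm,bottom=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\sfe}{{\mathbb S^{n-1}}}
\newcommand{\K}{\mathcal K}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The dimensional Brunn-Minkowski inequality near a ball]{The dimensional Brunn-Minkowski inequality\\ in an optimal neighborhood of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A40}
\keywords{Convex bodies, log-concave measures, Brunn-Minkowski inequality, Neumann problem}

\begin{abstract}
We prove that every rotation invariant log-concave measure on $\R^n$ satisfies the Brunn-Minkowski inequality with exponent $1/n$ on the class of convex bodies, not necessarily symmetric, which lie between two centered balls with radii in the ratio $\sqrt3$. For the density $e^{-|x|^p}$, $p\ge1$, the ratio can be raised to $\sqrt{p+2}$. These are the best possible dimension-free constants. Without rotation invariance, we obtain the inequality in an explicit neighborhood of every level set of a strongly log-concave $C^2$ density.
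\end{abstract}
\maketitle

\section{Introduction}

According to the Brunn-Minkowski inequality, the $n$-th root of the volume in $\R^n$ is concave with respect to vector addition of sets. A measure $\gamma$ on $\R^n$ is said to satisfy the \textbf{dimensional Brunn-Minkowski inequality} for two convex bodies $K$ and $L$ if, in the same way,
\begin{equation}\label{BM}
\gamma(\lambda K+(1-\lambda)L)^{\frac1n}\ge\lambda\gamma(K)^{\frac1n}+(1-\lambda)\gamma(L)^{\frac1n}\quad\forall\,\lambda\in[0,1].
\end{equation}
Throughout the paper $n\ge2$. For a log-concave measure, the validity of \eqref{BM} depends on the position of the bodies. Gardner and Zvavitch \cite{GZ} asked whether, in the Gaussian case, it is enough that $K$ and $L$ contain the origin, and Nayar and Tkocz \cite{NT} showed that it is not.

Colesanti, Livshyts and Marsiglietti \cite{CLM} studied \eqref{BM} near a centered Euclidean ball. They proved that if $\gamma$ is rotation invariant and log-concave, $R>0$ and $\psi\in C^2(\sfe)$, then there is $a=a(\gamma,R,\psi)>0$ such that \eqref{BM} holds for the bodies with support functions $R+\epsilon_1\psi$ and $R+\epsilon_2\psi$, whenever $\epsilon_1,\epsilon_2\in(0,a)$. The function $\psi$ need not be even. For even perturbations they proved a similar statement about the log-Brunn-Minkowski inequality of B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ}.

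For origin-symmetric bodies, these local results have since been replaced by global ones. Building on the work of Kolesnikov and Livshyts \cite{KL}, Eskenazis and Moschidis \cite{EM} proved \eqref{BM} for the Gaussian measure, and Cordero-Erausquin and Rotem \cite{CR} proved it for all rotation invariant log-concave measures. A recent preprint of OpenAI \cite{OAI} gives a proof of the log-Brunn-Minkowski conjecture. By results of Saroglou \cite{Sar} and of Livshyts, Marsiglietti, Nayar and Zvavitch \cite{LMNZ}, this implies \eqref{BM} for all even log-concave measures and all symmetric convex bodies. We shall not use these results.

Less is known without symmetry. For Gaussian measure and convex bodies containing the origin, \eqref{BM} holds with the exponent $\frac1{2n}$ by \cite{KL}. The best exponent, which is smaller than $\frac1n$, was found by Yang \cite{Yang}; see Aishwarya and Rotem \cite{AR} and Xiong and Yang \cite{XY} for star bodies and for other densities. Han and Zhu obtained the exponent $\frac1n$ for the Gaussian measure and bodies with the same Gaussian barycenter; their result is described and extended by Milman, Nakamura and Tsuji \cite{MNT} and by Ammari \cite{Am}. None of these results contains the theorem of \cite{CLM} for non-even $\psi$. To our knowledge, it was not known whether \eqref{BM} holds on a full Hausdorff neighborhood of the ball for every rotation invariant log-concave measure.

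We show that it does, on a neighborhood which depends neither on the measure nor on the dimension, and we find the largest such neighborhood. Let $B_2^n$ be the unit ball. For $\alpha\ge1$ we denote by $\K^n(\alpha)$ the class of convex bodies $K\subset\R^n$ such that
$$
rB_2^n\subset K\subset\alpha rB_2^n\quad\text{for some }r>0.
$$
The radius $r$ may depend on $K$. No symmetry, centering or smoothness is required.

\begin{theorem}[The dimensional Brunn-Minkowski inequality between two balls]\label{main}
Let $\gamma$ be a rotation invariant log-concave measure on $\R^n$. Then \eqref{BM} holds for all $K,L\in\K^n(\sqrt3)$.

More generally, let $p\ge1$ and let $\gamma$ have density $e^{-\varphi(|x|^p)}$, where $\varphi:[0,\infty)\to\R\cup\{\infty\}$ is convex and non-decreasing. Then \eqref{BM} holds for all $K,L\in\K^n(\sqrt{p+2})$.
\end{theorem}

\begin{theorem}[Optimality of the constants]\label{sharp}
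For every $p\ge1$ there are $C_p$ and $n_p$ with the following property. If $n\ge n_p$ and $\gamma$ has density $e^{-|x|^p}$ on $\R^n$, then \eqref{BM} fails for some convex bodies $K$ and $L$ such that, for some $r>0$,
$$
rB_2^n\subset K,L\subset\Big(\sqrt{p+2}+\frac{C_p}{\sqrt n}\Big)rB_2^n.
$$
\end{theorem}

The method does not need rotation invariance, or even evenness, of the measure. In general the role of the balls is played by the level sets of the density.

\begin{theorem}[The dimensional Brunn-Minkowski inequality near a level set]\label{level}
Let $\gamma$ have density $e^{-V}$, where $V\in C^2(\R^n)$, $\nabla^2V>0$ and $\min V=V(0)=0$. Let $\ell>0$, and let $a,b>0$ be such that $aI\le\nabla^2V\le bI$ on $\{V\le\ell\}$. Then \eqref{BM} holds for all convex bodies $K$ and $L$ with
$$
\Big\{V\le\Big(1-\frac a{6b}\Big)\ell\Big\}\subset K,L\subset\{V\le\ell\}.
$$
\end{theorem}

\begin{remark}
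By Theorem \ref{main}, inequality \eqref{BM} holds for any two convex bodies within Hausdorff distance $(2-\sqrt3)R$ of $RB_2^n$. In particular, the theorem of \cite{CLM} holds as soon as $R+\epsilon_i\psi$ are support functions and $|\epsilon_i|\max|\psi|\le(2-\sqrt3)R$. For the Gaussian measure the admissible ratio is $2$, and the admissible distance is $R/3$. By Theorem \ref{sharp}, none of these numbers can be replaced by a larger constant. In a fixed dimension the two theorems determine the best ratio up to $O(n^{-1/2})$; we do not compute its exact value. The constant $6$ in Theorem \ref{level} has not been optimized.
\end{remark}

As in \cite{CLM}, we prove an infinitesimal form of \eqref{BM}. Following Kolesnikov and Milman \cite{KM} and Kolesnikov and Livshyts \cite{KL}, we extend the velocity of the boundary to a vector field in the body by solving a Neumann problem. As in \cite{EM}, we compare this field with the generator of dilations. Our choice of the Neumann problem differs from the usual one in two ways. First, the operator is quasilinear, and it makes the bending of integral curves very costly. This is modeled on the approximation of transport rays by the $p$-Laplacian, due to Evans and Gangbo \cite{EG}, and serves as a substitute for a needle decomposition (see Klartag \cite{Kl}). Second, the source term is a nonlinear function of the solution, chosen so as to complete a square. Non-constant sources were used before, for the linear equation, in \cite{KL} and \cite{Yang}.

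Section \ref{prelim} fixes the notation, and Section \ref{infinitesimal} deals with the infinitesimal form of \eqref{BM}. Theorems \ref{main}, \ref{sharp} and \ref{level} are proved in Sections \ref{sec-main}, \ref{sec-sharp} and \ref{sec-level}. The first and the third rest on Lemma \ref{key}, whose proof occupies Section \ref{aux}.

\section{Preliminaries}\label{prelim}

We write $\ip\cdot\cdot$ for the scalar product of $\R^n$, and $|\cdot|$ for both the Euclidean norm and the volume. All measures are Radon measures. For the facts on convex bodies used below we refer to Schneider \cite{Sch}.

Let $h_K$ be the support function of a convex body $K$, and put
$$
r(K)=\min_{\sfe}h_K,\qquad R(K)=\max_{\sfe}h_K.
$$
Then $K\in\K^n(\alpha)$ if and only if $R(K)\le\alpha r(K)$. Since $R$ is convex and $r$ is concave under Minkowski combinations, these combinations preserve the inequality $R\le\alpha r$, and also its strict version.

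We call $K$ \emph{smooth} if $\partial K$ is of class $C^\infty$ and has positive Gauss curvature, and we then denote the outer unit normal by $\nu$. Minkowski combinations of smooth bodies are smooth. Every convex body $K$ is a Hausdorff limit of smooth ones: average the rotations of $h_K$ against a smooth approximate identity on $SO(n)$, and add a small positive constant. If $K\in\K^n(\alpha)$ with $\alpha>1$, these approximations satisfy $R<\alpha r$.

We call $V$ a \emph{regular potential} if
$$
V\in C^2(\R^n),\qquad\nabla^2V>0\ \text{ on }\R^n,\qquad\nabla V(0)=0.
$$
Given such a $V$, we put $d\gamma=e^{-V}dx$, and $d\gamma_\partial=e^{-V}d\mathcal H^{n-1}$ on the boundary of a body. For a vector field $X$ we write $DX=(\partial_jX_i)_{i,j}$ and $\dv_\gamma X=\dv X-\ip{\nabla V}X$, so that
$$
\int_K\dv_\gamma X\,d\gamma=\int_{\partial K}\ip X\nu\,d\gamma_\partial.
$$
The following functions of $x,X\in\R^n$ will be used throughout:
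\begin{equation}\label{ABE}
\begin{gathered}
A=\ip{\nabla V(x)}x,\qquad B=\ip{\nabla V(x)}X,\\
E(x,X)=\ip{\nabla^2V(x)(x-X)}{x-X}+2(A-B).
\end{gathered}
\end{equation}
Note that $A>0$ for $x\ne0$, and that $E(x,0)\ge0$.

A regular potential is strictly convex and tends to infinity at infinity. Hence, for $X\ne0$, it has a unique minimum point on the line $x+\R X$. We denote this point by $\pi(x,X)$. By the implicit function theorem, $\pi$ is of class $C^1$.

\section{The infinitesimal version of the inequality}\label{infinitesimal}

In this section $V$ is a regular potential. Let $K$ be a smooth body and let $\psi\in C^\infty(\sfe)$. For small $|s|$, the function $h_K+s\psi$ is the support function of a smooth body $K_s$, and
$$
g(s)=\gamma(K_s)
$$
is of class $C^2$. We say that $K$ satisfies the \emph{infinitesimal inequality} if
\begin{equation}\label{inf}
g(0)g''(0)\le\frac{n-1}n\,g'(0)^2\quad\text{for every }\psi\in C^\infty(\sfe).
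\end{equation}
The next observation is taken from \cite[Section 3]{CLM}.

\begin{lemma}\label{local-global}
Let $K$ and $L$ be smooth bodies. If $\lambda K+(1-\lambda)L$ satisfies \eqref{inf} for every $\lambda\in[0,1]$, then \eqref{BM} holds.
\end{lemma}

\begin{proof}
With $\psi=h_K-h_L$, the hypothesis says that $\lambda\mapsto\gamma(\lambda K+(1-\lambda)L)^{1/n}$ has non-positive second derivative.
\end{proof}

We now bound the deficit in \eqref{inf} by an integral over $K$. For gradient fields, this bound is a known consequence of the Reilly formula \cite{KM,KL}. We need it for fields whose derivative is not symmetric.

\begin{lemma}\label{variation}
Let $c\in\R$ and $X\in W^{1,2}(K;\R^n)$ be such that
\begin{equation}\label{bc}
\ip{x-X}\nu=c\,\psi(\nu)\quad\text{on }\partial K,
\end{equation}
and set $f=-\dv_\gamma X-A$. Then $c\,g'(0)=\int_K(n+f)\,d\gamma$, and
\begin{equation}\label{deficit}
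c^2\left(\frac{n-1}n\,\frac{g'(0)^2}{g(0)}-g''(0)\right)\ge\int_K\Big(\tr\big((DX)^2\big)+E(x,X)-f^2\Big)d\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi=x-X$, so that $\dv_\gamma\xi=n+f$. We first reduce to the case where $\xi$ is smooth. Let $N$ and $\tilde\psi$ be smooth extensions to $K$ of $\nu$ and $c\psi(\nu)$. By \eqref{bc}, $\ip\xi N-\tilde\psi$ is the $W^{1,2}$ limit of functions $\phi_j\in C_c^\infty(\inte K)$. If $\xi_j$ are smooth and converge to $\xi$ in $W^{1,2}$, then the fields
$$
\xi_j+(\tilde\psi+\phi_j-\ip{\xi_j}N)N
$$
also converge to $\xi$, and have normal component $c\psi(\nu)$. Both assertions pass to this limit.

So let $\xi$ be smooth. For small $|s|$, the map $x\mapsto x+s\xi(x)$ takes $K$ diffeomorphically onto a convex body, because $\partial K$ has positive curvature. For $x\in\partial K$ we have
$$
\ip{x+s\xi(x)}{\nu(x)}=(h_K+cs\psi)(\nu(x)).
$$
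Thus the support function of the image is at least $h_K+cs\psi$, and
$$
g(cs)\le\int_K\det(I+sD\xi)\,e^{-V(x+s\xi)}dx,
$$
with equality at $s=0$. Comparing the Taylor expansions of the two sides, we get $c\,g'(0)=\int_K(n+f)\,d\gamma$ and
$$
c^2g''(0)\le\int_K\Big((n+f)^2-\tr\big((D\xi)^2\big)-\ip{\nabla^2V\xi}\xi\Big)d\gamma.
$$
Since $(c\,g'(0)-n\,g(0))^2\ge0$, we also have
$$
\frac{n-1}n\,\frac{c^2g'(0)^2}{g(0)}\ge(n-1)\big(2c\,g'(0)-n\,g(0)\big)=(n-1)\int_K(n+2f)\,d\gamma.
$$
Hence the left-hand side of \eqref{deficit} is at least
$$
\int_K\Big(\tr\big((D\xi)^2\big)+\ip{\nabla^2V\xi}\xi-n-2f-f^2\Big)d\gamma.
$$
It remains to substitute $\tr((D\xi)^2)=n-2\dv X+\tr((DX)^2)$ and $\dv X+f=B-A$.
\end{proof}

In particular, the divergence theorem gives the familiar formula
\begin{equation}\label{first}
g'(0)=\int_{\partial K}\psi(\nu)\,d\gamma_\partial.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{sec-main}

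The function $E$ in \eqref{deficit} takes negative values. The following lemma says that these do no harm, provided that each line on which they occur has its point of highest density inside the body. It is proved in Section \ref{aux}.

\begin{lemma}\label{key}
Let $V$ be a regular potential and let $K$ be a smooth body with $0\in\inte K$. Assume that there is a compact set $S\subset\inte K$ such that
\begin{equation}\label{H}
x\in K,\ X\in\R^n,\ E(x,X)<0\quad\Longrightarrow\quad\pi(x,X)\in S.
\end{equation}
Then $K$ satisfies \eqref{inf}.
\end{lemma}

By Borell's theorem \cite{Bor}, a log-concave measure has a log-concave density on the affine hull of its support. A rotation invariant one is therefore either concentrated at the origin, in which case there is nothing to prove, or has a density $e^{-\varphi(|x|)}$ with $\varphi$ convex and non-decreasing. So it suffices to prove the second statement of the theorem. Put $\alpha=\sqrt{p+2}$.

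\medskip
\textbf{Step 1: approximation.} Since $\gamma$ has a bounded density, we may assume that $K$ and $L$ are smooth and satisfy $R<\alpha r$. The same is then true of $M_\lambda=\lambda K+(1-\lambda)L$. Fix $r_0$ with $0<r_0<\min\{r(K),r(L)\}$.

We may assume that $\varphi$ is finite near $0$, as otherwise $\gamma=0$. There are smooth, convex, non-decreasing functions $\varphi_j\ge\varphi(0)$, each constant near $0$, which converge to $\varphi$ at all points but at most one. To obtain them, take the maximum of $\varphi(0)$ and finitely many non-decreasing affine minorants of $\varphi$, shift it slightly to the right, and mollify. Let
$$
w_j(r)=\varphi_j(r^p)+\frac1j(1+r^2)^N,
$$
where the integer $N\ge1$ is such that $1+2(N-1)r_0^2/(1+r_0^2)\ge p-1$. Then $w_j(|x|)$ is a regular potential. Each of the two summands of $w_j$, and hence $w=w_j$, satisfies
\begin{equation}\label{growth}
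r\,w''(r)\ge(p-1)\,w'(r)\quad\text{for }r\ge r_0.
\end{equation}
By dominated convergence, it is enough to prove \eqref{BM} for a regular potential $V(x)=w(|x|)$ which satisfies \eqref{growth}.

\medskip
\textbf{Step 2: verification of \eqref{H}.} For such a potential, $\pi(x,X)$ is the point of the line $x+\R X$ closest to the origin. If $|x|<r_0$, then $|\pi(x,X)|<r_0$. Let now $r=|x|\ge r_0$, let $\beta=|X|>0$, and let $\vartheta$ be the angle between $x$ and $X$. The radial component of $x-X$ is $r-\beta\cos\vartheta$, and its tangential component has length $\beta\sin\vartheta$. Therefore
$$
E(x,X)=w''(r)(r-\beta\cos\vartheta)^2+\frac{w'(r)}r\beta^2\sin^2\vartheta+2w'(r)(r-\beta\cos\vartheta).
$$
Using \eqref{growth} and completing the square, we obtain
\begin{equation}\label{square}
E(x,X)\ge\frac{w'(r)}r\left[(p+1)\Big(r-\frac{p\beta\cos\vartheta}{p+1}\Big)^2+\frac{\beta^2}{p+1}\Big((p+2)\sin^2\vartheta-1\Big)\right].
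\end{equation}
Thus $E(x,X)<0$ implies $|\pi(x,X)|=r\sin\vartheta<r/\alpha$. It follows that $M_\lambda$ satisfies \eqref{H}, where $S$ is the centered ball of radius
$$
\max\{r_0,R(M_\lambda)/\alpha\}<r(M_\lambda).
$$
Lemmas \ref{key} and \ref{local-global} complete the proof.\qed

\section{Proof of Theorem \ref{sharp}}\label{sec-sharp}

The counterexample of \cite{NT} is made of translates of a cone. We shall use small homothetic copies of a truncated cone which is close to a cylinder. In this section $c,C>0$ denote constants depending only on $p$.

Let $V(x)=|x|^p$, and define $E$ by \eqref{ABE} for $x\ne0$. Then \eqref{square} is an equality. Write $x=(t,x')\in\R\times\R^{n-1}$, $\rho=|x'|$ and $r^2=t^2+\rho^2$, and put
$$
m_0=\sqrt{p+1},\qquad\beta=\frac{(p+2)\sqrt{p+1}}p.
$$
Then $E(x,\beta e_1)=\mathcal E(t,\rho)$, where the function
$$
\mathcal E(t,\rho)=p\,r^{p-2}\left[(p+1)\Big(r-\frac{p\beta t}{(p+1)r}\Big)^2+\frac{\beta^2}{p+1}\cdot\frac{(p+1)\rho^2-t^2}{r^2}\right]
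$$
does not depend on $n$. Both terms in the bracket vanish at $(m_0,1)$, and the first one vanishes to second order. Hence
\begin{equation}\label{slope}
\mathcal E(m_0,1)=0,\qquad\partial_t\mathcal E(m_0,1)<0.
\end{equation}

Let $\delta=n^{-1/2}$ and $m=m_0+\Lambda\delta$, where $\Lambda=\Lambda(p)>0$ will be chosen below. We assume $n$ so large that $m\le m_0+1$ and $\delta(1+m)\le1$. The convex body
$$
Z=\{(t,x'):\ -1\le t\le m,\ |x'|\le1+\delta(1+t)\}
$$
satisfies
\begin{equation}\label{shell}
B_2^n\subset Z\subset\big(\sqrt{p+2}+(\Lambda+m_0+2)\delta\big)B_2^n.
\end{equation}

Denote by $\mathbb E$ the average over $Z$ with respect to volume. The density $q$ of $t$ is proportional to $(1+\delta(1+t))^{n-1}$ on $[-1,m]$, so $q'/q\ge(n-1)\delta/2\ge1/(4\delta)$. Integrating by parts,
$$
\mathbb E(m-t)\le4\delta\int_{-1}^m(m-t)q'(t)\,dt\le4\delta.
$$
For given $t$, the mean of $1+\delta(1+t)-\rho$ is $(1+\delta(1+t))/n$. Consequently
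$$
\mathbb E|(t,\rho)-(m,1)|\le C\delta,
$$
with $C$ independent of $\Lambda$. The function $\mathcal E$ is Lipschitz on bounded subsets of $\{r\ge1/2\}$. On $\{r<1/2\}$ we have $|\mathcal E|\le C/r$, and since $Z\supset B_2^n$, this region contributes at most $C2^{-n}$ to $\mathbb E|\mathcal E-\mathcal E(m,1)|$. By \eqref{slope}, for large $n$,
$$
\mathbb E\,\mathcal E\le\mathcal E(m,1)+C\delta\le(C-c\Lambda)\delta.
$$
We fix $\Lambda>C/c$. Then $\mathbb E\,\mathcal E<0$ for all $n\ge n_p$.

Fix such an $n$, and set
$$
Z_s=(1+s)Z-s\beta e_1,\qquad H(s)=(1+s)\,\mathbb E\,V\big(x+s(x-\beta e_1)\big).
$$
Since $V\in W^{2,1}_{\rm loc}(\R^n)$, the function $H$ is of class $C^2$ near $0$, and $H''(0)=\mathbb E\,\mathcal E<0$. Thus $H(s)+H(-s)<2H(0)$ for all small $s>0$. For fixed $s$ and $\epsilon\to0$, a change of variables gives
$$
\gamma(\epsilon Z_s)^{\frac1n}=\epsilon|Z|^{\frac1n}\Big(1+s-\frac{\epsilon^p}nH(s)+O(\epsilon^{2p})\Big).
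$$
As $\frac12(Z_s+Z_{-s})=Z$, inequality \eqref{BM} fails for $K=\epsilon Z_s$, $L=\epsilon Z_{-s}$ and $\lambda=\frac12$, if first $s$ and then $\epsilon$ are chosen small enough. For small $s$, the required inclusions follow from \eqref{shell}, with $C_p=\Lambda+m_0+3$.\qed

\section{Proof of Theorem \ref{level}}\label{sec-level}

Suppose that $V(x)\le\ell$ and $E(x,X)<0$. Then $a|x-X|^2<2(B-A)$, and in particular $B>A$. Moreover $a|x|^2\le A$. By the triangle and Cauchy-Schwarz inequalities,
$$
a|X|^2\le\big(\sqrt A+\sqrt{2(B-A)}\big)^2\le3B.
$$
The function $t\mapsto V(x-tX)$ has derivative $-B$ at $t=0$. Until it reaches its minimum it stays below $\ell$, so its second derivative is at most $b|X|^2$. Hence
$$
V(x)-V(\pi(x,X))\ge\frac{B^2}{2b|X|^2}\ge\frac a{6b}B\ge\frac a{6b}A.
$$
Finally, $A\ge V(x)+\frac a2|x|^2\ge(1+\frac ab)V(x)$. Therefore $\pi(x,X)$ belongs to
$$
S=\Big\{V\le\Big(1-\frac a{6b}\Big(1+\frac ab\Big)\Big)\ell\Big\}.
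$$
This compact set contains the origin and lies in the interior of $K$ and of $L$. Approximate $K$ and $L$ from inside by smooth bodies which contain $S$ in their interiors. All the convex Minkowski combinations of these bodies lie in $\{V\le\ell\}$ and contain $S$ in their interiors, so they satisfy \eqref{H}. We apply Lemmas \ref{key} and \ref{local-global} and pass to the limit.\qed

\section{Auxiliary results}\label{aux}

In this section $V$, $K$ and $S$ are as in Lemma \ref{key}, and $C$ denotes constants which depend only on them. We shall subtract from the integrand in \eqref{deficit} the weighted divergence of a field $y(x,X)X$ whose flux through $\partial K$ is non-negative. We first construct the function $y$, and then the field $X$.

\subsection{A multiplier}

\begin{lemma}\label{multiplier}
There is a continuous function $y:K\times\R^n\to[0,\infty)$, of class $C^1$ on $(K\setminus\{0\})\times\R^n$, such that on the latter set:
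\begin{enumerate}
\item[(a)] $y+|X||\nabla_Xy|\le C\min\{|X|,|X|^{-1}\}$ and $|X||\nabla_xy|\le C$;
\item[(b)] $\ip X{\nabla_xy}\le E(x,X)$;
\item[(c)] $\ip X{\nabla_Xy}^2\le y^2+4Ay$;
\item[(d)] $y(x,X)\ip X{\nu(x)}\ge0$ if $x\in\partial K$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $A$ and $B$ as in \eqref{ABE}, let $\theta=1-A/B$ if $B>A$, and $\theta=0$ otherwise. Thus $0\le\theta\le1$. Put
$$
y_0=\theta^2B,
$$
that is, $y_0=(B-A)^2/B$ if $B>A$, and $y_0=0$ otherwise. For $A>0$ this is a $C^1$ function of $(A,B)$, with
\begin{equation}\label{partials}
\partial_Ay_0=-2\theta,\qquad\partial_By_0=\theta(2-\theta).
\end{equation}
We have $\ip X{\nabla_xA}=B+\ip{\nabla^2Vx}X$ and $\ip X{\nabla_xB}=\ip{\nabla^2VX}X$. If $B>A$, then $\theta B=B-A$, and so
$$
\ip X{\nabla_xy_0}=2(A-B)-2\theta\ip{\nabla^2Vx}X+\theta(2-\theta)\ip{\nabla^2VX}X.
$$
This gives $E-\ip X{\nabla_xy_0}=\ip{\nabla^2Vz}z\ge0$, where $z=x-(1-\theta)X$. If $B\le A$, then $\nabla_xy_0=0$ and $E\ge0$. In both cases
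\begin{equation}\label{b0}
\ip X{\nabla_xy_0}\le E.
\end{equation}
Next, $y_0^2+4Ay_0=B^2\theta^2(\theta^2+4(1-\theta))=B^2\theta^2(2-\theta)^2$, and therefore
\begin{equation}\label{c0}
\ip X{\nabla_Xy_0}=B\theta(2-\theta)=\sqrt{y_0^2+4Ay_0}.
\end{equation}

So $y_0$ satisfies (b) and (c). To obtain (a) and (d) we use two cutoffs. Choose $\chi_0\in C_c^\infty(\inte K)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $S$, and let $\chi(x,X)=\chi_0(\pi(x,X))$ for $X\ne0$. Since $\nabla^2V$ is uniformly positive on $K$, there is $T>0$ such that $E(x,X)\ge0$ for $x\in K$ and $|X|\ge T$. Choose a smooth function $\omega:[0,\infty)\to[0,2]$, equal to $0$ on $[0,T]$ and to $2$ on $[2T,\infty)$, and let
$$
\zeta(t)=\exp\Big(-\int_0^t\omega(\tau)\frac{d\tau}\tau\Big).
$$
Then $0<\zeta\le1$, $\zeta=1$ on $[0,T]$, $t\zeta'=-\omega\zeta$ and $\zeta(t)\le Ct^{-2}$. We define
$$
y(x,X)=\chi(x,X)\,\zeta(|X|)\,y_0(x,X),\qquad y(x,0)=0.
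$$
Near a point $(x,0)$ with $x\ne0$ we have $B<A$, so $y$ vanishes there. Hence $y$ is $C^1$ for $x\ne0$. It is continuous also at $x=0$, since $0\le y\le|\nabla V(x)||X|$.

(a) By \eqref{partials}, $y_0\le C|X|$, $|\nabla_Xy_0|\le C$ and $|\nabla_xy_0|\le C(1+|X|)$. As $\chi$ is $0$-homogeneous in $X$, we have $|\nabla_x\chi|+|X||\nabla_X\chi|\le C$. Thus $y+|X||\nabla_Xy|\le C|X|\zeta$ and $|\nabla_xy|\le C(1+|X|)\zeta$, and (a) follows.

(b) The function $\chi$ depends only on the line $x+\R X$, so $\ip X{\nabla_x\chi}=0$. By \eqref{b0}, $\ip X{\nabla_xy}\le\chi\zeta E$. This is at most $E$ if $E\ge0$. If $E<0$, then $\chi=1$ by \eqref{H}, and $\zeta=1$ by the choice of $T$.

(c) By \eqref{c0},
$$
\ip X{\nabla_Xy}=\chi\zeta\Big(\sqrt{y_0^2+4Ay_0}-\omega y_0\Big).
$$
Since $0\le\omega y_0\le2\sqrt{y_0^2+4Ay_0}$, the square of this quantity is at most $\chi^2\zeta^2(y_0^2+4Ay_0)\le y^2+4Ay$.

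(d) Let $x\in\partial K$ and $y(x,X)>0$. Then $B>0$, so $V$ increases at $x$ in the direction $X$, and $\pi(x,X)=x-tX$ with $t>0$. Also $\chi>0$, so $x-tX\in\inte K$. Hence $\ip X{\nu(x)}>0$.
\end{proof}

As a consequence, every field $X\in W^{1,2}(K;\R^n)$ satisfies
\begin{equation}\label{flux}
\int_K\Big(y\dv_\gamma X+\ip X{\nabla_xy}+\ip{\nabla_Xy}{(DX)X}\Big)d\gamma\ge0,
\end{equation}
where $y$ and its derivatives are evaluated at $(x,X(x))$. Indeed, for smooth $X$ the field $y(x,X(x))X(x)$ is Lipschitz by (a), the integrand is its weighted divergence, and its flux is non-negative by (d). By (a), the integrand is an affine function of $DX$ whose coefficients are bounded, and they are continuous in $X$ for $x\ne0$. So \eqref{flux} is preserved under convergence in $W^{1,2}$.

\subsection{A quasilinear Neumann problem}

\begin{lemma}\label{neumann}
Let $\psi\in C^\infty(\sfe)$ be such that $g'(0)>0$. Let $\kappa:[0,\infty)\to[1,\infty)$ be smooth and equal to $1$ near $0$ and near infinity. Then there are $c\ge n\,g(0)/g'(0)$ and $X\in W^{1,2}(K;\R^n)$ which satisfy \eqref{bc} and
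\begin{equation}\label{pde}
-\dv_\gamma X=A+\tfrac12\,y(x,X)\quad\text{in }K,
\end{equation}
and have the following property. At almost every point where $X\ne0$, the matrix $M=DX$, written in an orthonormal basis whose first vector is $X/|X|$, satisfies
\begin{equation}\label{structure}
M_{1j}=\kappa(|X|)M_{j1},\qquad M_{ij}=M_{ji}\qquad(i,j\ge2).
\end{equation}
\end{lemma}

\begin{proof}
Define
$$
k(t)=\exp\int_0^t\Big(\frac1{\kappa(\tau)}-1\Big)\frac{d\tau}\tau,\qquad\Phi(X)=k(|X|)X.
$$
The function $k$ is smooth, takes values in $(0,1]$, and is constant near $0$ and near infinity. The map $\Phi$ is the gradient of a smooth radial function and, with $e=X/|X|$,
\begin{equation}\label{DPhi}
D\Phi(X)=k(|X|)\Big(I-e\otimes e+\frac1{\kappa(|X|)}\,e\otimes e\Big).
\end{equation}
So this radial function is uniformly convex, and its Legendre transform $F$ is smooth, with $\nabla F=\Phi^{-1}$ and $I\le\nabla^2F\le C'I$. In this proof the constants $C'$ may depend also on $\kappa$ and $\psi$. We look for $X$ in the form $\nabla F(\nabla u)$.

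\medskip
\textbf{Step 1: a given source.} For $f\in L^2(K)$ and $\phi\in W^{1,2}(K)$ set
$$
c_f=\frac1{g'(0)}\int_K(n+f)\,d\gamma,
$$
$$
\mathcal L_f(\phi)=\int_K(A+f)\phi\,d\gamma+\int_{\partial K}\big(\ip x\nu-c_f\psi(\nu)\big)\phi\,d\gamma_\partial.
$$
By \eqref{first} and the identity $\dv_\gamma x=n-A$, we have $\mathcal L_f(1)=0$. The functional $\int_KF(\nabla u)\,d\gamma-\mathcal L_f(u)$ is continuous, strictly convex and coercive on the functions of $W^{1,2}(K)$ with mean zero. Let $u_f$ be its minimizer, and let $X_f=\nabla F(\nabla u_f)$. Then
\begin{equation}\label{weak}
\int_K\ip{X_f}{\nabla\phi}\,d\gamma=\mathcal L_f(\phi)\quad\forall\,\phi\in W^{1,2}(K).
\end{equation}
Subtract the equations for two sources $f_1,f_2$, and take $\phi=u_{f_1}-u_{f_2}$. The bounds on $\nabla^2F$, with the Poincar\'e and trace inequalities, give
\begin{equation}\label{stab}
\|X_{f_1}-X_{f_2}\|_{L^2(K)}\le C'\|f_1-f_2\|_{W^{1,2}(K)^*}.
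\end{equation}

\medskip
\textbf{Step 2: a fixed point.} By Lemma \ref{multiplier}(a), $y$ is bounded, and it is Lipschitz in $X$ uniformly in $x$. The map $f\mapsto\frac12y(\cdot,X_f)$ takes the closed, bounded, convex set
$$
\{f\in L^2(K):\ 0\le f\le\sup y\}
$$
into itself. By \eqref{stab} and the compactness of the embedding $L^2(K)\subset W^{1,2}(K)^*$, this map is continuous and has relatively compact image. By Schauder's theorem it has a fixed point $f$. We put $u=u_f$, $X=X_f$ and $c=c_f$. Since $f\ge0$, we have $c\ge n\,g(0)/g'(0)$.

\medskip
\textbf{Step 3: regularity.} We show that $u\in W^{2,2}(K)$ by the standard method of difference quotients. Let $X_0$ be a smooth field with normal component $\ip x\nu-c\psi(\nu)$ on $\partial K$. Then \eqref{weak} reads
$$
\int_K\ip{\nabla F(\nabla u)-X_0}{\nabla\phi}\,d\gamma=\int_K(A+f+\dv_\gamma X_0)\phi\,d\gamma.
$$
After flattening a piece of $\partial K$, this becomes an identity
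$$
\int\ip{\mathbf b(z,\nabla u)}{\nabla\phi}\,dz=\int G\phi\,dz
$$
on a half-ball in $\{z_n>0\}$, valid for all $\phi\in W^{1,2}$ which vanish near the curved part of its boundary. Here $G$ is bounded, $\mathbf b(z,P)$ is of class $C^1$, $D_P\mathbf b$ is bounded and uniformly positive definite, and $|D_z\mathbf b|\le C'(1+|P|)$.

Let $\Delta_h$ be a difference quotient in one of the variables $z_1,\dots,z_{n-1}$, let $\eta$ be a cutoff function, and take $\phi=-\Delta_{-h}(\eta^2\Delta_hu)$. Ellipticity and Young's inequality give
$$
\int\eta^2|\nabla\Delta_hu|^2dz\le C'\Big(1+\int|\nabla u|^2dz\Big),
$$
uniformly in small $h$. So all the second derivatives of $u$, except possibly $\partial_{nn}u$, are square integrable on a smaller half-ball. In the interior the same argument applies in every direction, and thus $-\dv\mathbf b(z,\nabla u)=G$ almost everywhere. The coefficient of $\partial_{nn}u$ in this equation is bounded away from zero, so $\partial_{nn}u$ is square integrable too.

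Hence $u\in W^{2,2}(K)$ and $X\in W^{1,2}(K;\R^n)$. Integrating by parts in \eqref{weak}, we obtain \eqref{pde} and \eqref{bc}. Finally, $\Phi(X)=\nabla u$, so the matrix $D\Phi(X)\,DX=\nabla^2u$ is symmetric. By \eqref{DPhi}, this is exactly \eqref{structure}.
\end{proof}

\subsection{Proof of Lemma \ref{key}}

Fix $\psi\in C^\infty(\sfe)$. By the Pr\'ekopa-Leindler inequality $g$ is log-concave, so \eqref{inf} holds if $g'(0)=0$. Otherwise, replacing $\psi$ by $-\psi$ if necessary, we may assume that $g'(0)>0$. We must show that
$$
\mathcal D:=\frac{n-1}n\,\frac{g'(0)^2}{g(0)}-g''(0)\ge0.
$$

Let $\epsilon\in(0,1)$. Choose $\kappa$ as in Lemma \ref{neumann}, with $\kappa\ge\epsilon^{-2}$ on $[\epsilon,1/\epsilon]$, and let $c$ and $X$ be given by that lemma. By \eqref{pde}, Lemma \ref{variation} applies with $f=y/2$. We subtract the non-negative integral \eqref{flux} from the right-hand side of \eqref{deficit}, and use \eqref{pde} and Lemma \ref{multiplier}(b). With $M=DX$, we get
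\begin{align}
c^2\mathcal D&\ge\int_K\Big(\tr(M^2)+E-\frac{y^2}4+y\Big(A+\frac y2\Big)-\ip X{\nabla_xy}-\ip{\nabla_Xy}{MX}\Big)d\gamma\notag\\
&\ge\int_K\Big(\tr(M^2)-\ip{\nabla_Xy}{MX}+\frac{y^2+4Ay}4\Big)d\gamma.\label{final}
\end{align}
The last integrand vanishes almost everywhere on $\{X=0\}$, because $M=0$ almost everywhere on this set. At a point where $X\ne0$, let $v=|X|\nabla_Xy$, and use the basis of Lemma \ref{neumann}. By \eqref{structure},
$$
\tr(M^2)=M_{11}^2+2\kappa\sum_{j\ge2}M_{j1}^2+\sum_{i,j\ge2}M_{ij}^2,\qquad\ip{\nabla_Xy}{MX}=\sum_{j\ge1}v_jM_{j1}.
$$
Completing the squares, we find
$$
\tr(M^2)-\ip{\nabla_Xy}{MX}\ge-\frac{v_1^2}4-\frac{|v|^2}{8\kappa(|X|)}.
$$
Now $v_1=\ip X{\nabla_Xy}$, so $v_1^2\le y^2+4Ay$ by Lemma \ref{multiplier}(c). By Lemma \ref{multiplier}(a) and the choice of $\kappa$,
$$
\frac{|v|^2}{\kappa(|X|)}\le C\,\frac{\min\{|X|^2,|X|^{-2}\}}{\kappa(|X|)}\le C\epsilon^2.
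$$
Here $C$ does not depend on $\epsilon$, because $y$ does not. Thus \eqref{final} gives $c^2\mathcal D\ge-C\epsilon^2g(0)$. Since $c\ge n\,g(0)/g'(0)$, we conclude that
$$
\mathcal D\ge-C\epsilon^2\,\frac{g'(0)^2}{n^2g(0)}.
$$
Letting $\epsilon\to0$ we obtain $\mathcal D\ge0$.\qed

\end{document}
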